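\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\jn}[1]{[\![#1]\!]}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{On Oscillation along Convex Sets in Ergodic Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the convex bodies whose nested affine images satisfy the jump and variation inequalities of ergodic theory: in dimensions $d\geq2$ they are exactly the ellipsoids. For ellipsoids we prove weak-type $(1,1)$ and $L^p$ estimates with no restriction on eccentricity or orientation. In the concentric case the $L^p$ constants do not depend on the dimension.
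\end{abstract}

\maketitle

\section{Introduction}
Let $(X,\Sigma,\mu)$ be a $\sigma$-finite measure space on which $\R^d$ acts measurably by measure-preserving transformations $T_y$. To a convex body $K\subset\R^d$ we attach the average
\[ M_Kf(x):=\frac1{|K|}\int_K f(T_{-y}x)\,dy.\]
Wiener \cite{W} proved that the averages of an integrable function over expanding balls converge almost everywhere. Tempelman (see \cite{T}) showed that the shape is irrelevant: the same is true along \emph{any} increasing sequence of convex bodies whose inradii tend to infinity. The bodies may rotate, and may grow at unrelated rates in different directions.

Since the work of Bourgain \cite{B}, such convergence has been measured by counting fluctuations. Call a countable family $\K$ of convex bodies a \emph{chain} if it is totally ordered by inclusion. The \emph{jump function} $N_\lambda f(x)$ is the supremum of those $N$ for which $\K$ contains $K_0\subset\dots\subset K_N$ with
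\[ |M_{K_i}f(x)-M_{K_{i-1}}f(x)|>\lambda,\qquad 1\leq i\leq N,\]
and the \emph{$r$-variation} is
\[ \V^rf:=\sup_{K_0\subset\dots\subset K_N}\Big(\sum_{i=1}^N|M_{K_i}f-M_{K_{i-1}}f|^r\Big)^{1/r}.\]

In one dimension, Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW} proved that $\lambda (N_\lambda f)^{1/2}$ and $\V^rf$, $r>2$, obey weak-type $(1,1)$ and $L^p$ estimates. Cubes, disks and other regular families were treated by Jones, Rosenblatt and Wierdl \cite{JRW2} for $p\leq2$, and by Krause \cite{K} for $p>2$. Jones, Seeger and Wright \cite{JSW} treated the images of one set under a group of non-isotropic dilations. In these higher-dimensional theorems the sets must grow at a definite rate in \emph{every} direction; this eccentricity hypothesis is made explicit in \cite[\S2]{K}.

The results we know of without that hypothesis concern rectangles with sides parallel to the axes. Here $L^p$ estimates are proved in \cite{JRW1}, the endpoint $p=1$ is raised in \cite[Problem 7.5]{JRW2}, and a weak-type square function estimate for dyadic side lengths is proved in \cite{K}. These arguments work one coordinate at a time, which is no longer possible when the axes turn. Between these results and Tempelman's theorem lies the following question.

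\begin{quote}
Do jump and variation inequalities hold along every chain of convex bodies? If not, for which bodies do they hold along every chain of affine images?
\end{quote}

We answer both parts. Our ellipsoids are solid and non-degenerate, with arbitrary centers and axes.

\begin{theorem}\label{main}
For every chain of ellipsoids in $\R^d$ and every $\lambda>0$,
\[ \aligned
\|\lambda (N_\lambda f)^{1/2}\|_{L^{1,\infty}(X)}&\leq C_d\|f\|_{L^1(X)},\\
\|\lambda (N_\lambda f)^{1/2}\|_{L^p(X)}&\leq C_{p,d}\|f\|_{L^p(X)},\qquad 1<p<\infty.
\endaligned\]
The constants depend neither on the chain nor on the action.
\end{theorem}

Stein \cite{S2} showed that the maximal function over concentric balls has $L^p$ bounds independent of the dimension. This was extended to variations in \cite{BMSW} and to jumps in \cite{MSZ2}. Those proofs use that all the bodies are dilates of one another, but the conclusion does not need it.

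\begin{theorem}\label{free}
If the ellipsoids of the chain are concentric, then $C_{p,d}$ may be taken independent of $d$ for each $1<p<\infty$.
\end{theorem}

A jump estimate in $L^{p,\infty}$, uniform in $\lambda$, implies an $L^{p,\infty}$ estimate for $\V^r$ when $r>2$ \cite{MSZ1}. Marcinkiewicz interpolation then gives the following.

\begin{cor}\label{var}
Let $r>2$. Along any chain of ellipsoids, $\V^r$ is of weak-type $(1,1)$ and of strong-type $(p,p)$, $1<p<\infty$. For concentric chains its $L^p$ norm is bounded in terms of $p$ and $r$ alone.
\end{cor}

For every other shape, the parallelogram for example, the number of jumps admits no bound at all.

\begin{theorem}\label{neg}
Let $d\geq2$, let $K\subset\R^d$ be a convex body which is not an ellipsoid, and let $\Lambda:(0,1)\to\mathbb N$ be any function. There are an increasing sequence of affine images of $K$ which exhausts $\R^d$, an ergodic action of $\R^d$ by translations of $\TT^{d+1}$, a continuous function $f$, and numbers $\lambda_j\to0$, such that
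\[ N_{\lambda_j}f(x)\geq\Lambda(\lambda_j)\quad\text{for all $j$ and all $x\in\TT^{d+1}$.}\]
If $K=-K$, the images may be taken linear.
\end{theorem}

When $\Lambda(\lambda)\geq e^{1/\lambda}$ this gives $\V^rf\equiv\infty$ for every finite $r$. We arrive at a characterization.

\begin{cor}
For a convex body $K\subset\R^d$, $d\geq2$, the following are equivalent:
\begin{enumerate}
\item $K$ is an ellipsoid;
\item the estimates of Theorem \ref{main} hold along every chain of affine images of $K$;
\item for every such chain, every action on a probability space, and every bounded $f$, there is an $r<\infty$ with $\V^rf<\infty$ on a set of positive measure.
\end{enumerate}
\end{cor}

The usual proof of a jump inequality subtracts a martingale and controls the error by a square function. If the bodies stall in one direction while growing in another, the same error recurs at arbitrarily many scales and cannot be square-summed. We instead write each frequency piece of the averages \emph{exactly} as the expectation of a stochastic integral, driven by a Gaussian process whose covariance follows the chain. An induction on the rank of a quadratic form sharpens the resulting $L^2$ estimate enough to reach both ends of the $L^p$ scale.

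\bigskip

The paper is arranged as follows.

In \S2 we make some reductions and prove the $L^2$ estimates.

In \S3 we prove Theorem \ref{main} for $p>2$.

In \S4 we prove the weak-type estimate, which completes Theorem \ref{main}.

In \S5 we prove Theorem \ref{free}.

In \S6 we prove Theorem \ref{neg}.

\subsection{Notation}
We write $B$ for the closed unit ball, $\chi:=|B|^{-1}1_B$, and $\hat f(\xi):=\int f(x)e^{-i\langle x,\xi\rangle}dx$. The operator with multiplier $m$ is $m(D)$. A positive semidefinite matrix $P$ is identified with the form $P(\xi)=\langle P\xi,\xi\rangle$, so that $e^{-P(D)}$ is convolution with the Gaussian law of covariance $2P$. Radial functions are identified with their profiles.

We write $X\lesssim Y$ when $X\leq CY$. In \S\S2--4 the constant may depend on $d$, on $p$, and on a large exponent $N$ which we are free to choose. It never depends on the chain or on $\lambda$.

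\section{Preliminaries}
\subsection{Paths of ellipsoids}
By monotone convergence we may suppose that the chain is finite. By Calder\'on's transference principle \cite{C}, which preserves constants, we may take $X=\R^d$ with the translation action. After a translation, the smallest ellipsoid is centered at the origin.

If $\{F\leq0\}\subset\{F'\leq0\}$ are ellipsoids, with $F,F'$ convex quadratic polynomials, then the ellipsoids $\{(1-t)F+tF'\leq0\}$, $0\leq t\leq1$, increase continuously from one to the other. We join consecutive members of the chain in this way, extend at both ends by dilating about the center, and parametrize by volume. This produces an increasing path
\[ E_s=c_s+B_s,\qquad B_s=Q_s^{1/2}B,\qquad \det Q_s=4^s\qquad(s\in\R).\]
Our chain is $\{E_s\}_{s\in S}$ for a finite set $S\subset\R$. If it is concentric, then $c_s\equiv0$.

Put $|\xi|_s:=Q_s(\xi)^{1/2}$ and $\|x\|_s:=|Q_s^{-1/2}x|$. The support function $\langle c_s,\xi\rangle+|\xi|_s$ of $E_s$ increases with $s$. Applying this to $\pm\xi$, and comparing determinants, we find for $h\geq0$
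\begin{equation}\label{path}
|\langle c_{s+h}-c_s,\xi\rangle|\leq|\xi|_{s+h}-|\xi|_s,\qquad Q_s\leq Q_{s+h}\leq4^hQ_s.
\end{equation}
Thus the path is locally Lipschitz, $c_s\in B_s$, and for almost every $s$
\begin{equation}\label{speed}
|\langle c_s',\xi\rangle|\leq\partial_s|\xi|_s\leq|\xi|_s.
\end{equation}

For a kernel $k$ we set $k_s(x):=2^{-s}k(Q_s^{-1/2}(x-c_s))$. The averages to be studied are then $\chi_s*f$, $s\in S$. We also set
\[ w_s(x):=2^{-s}(1+\|x\|_s)^{-d-1},\qquad \M f:=\sup_s w_s*|f|.\]
By the Vitali lemma, the maximal function $\M_l$ over the nested family $\{2^lB_s\}_s$ is of weak-type $(1,1)$ uniformly in $l$. Since $\M f\lesssim\sup_{l\geq0}2^{-l/2}\M_lf$, the operator $\M$ is of weak-type $(1,1)$ and bounded on $L^p$, $p>1$.

\subsection{A convex substitute for the jump function}
For a function $F$ on a finite set $\{s_1<\dots<s_n\}$, let
\[ \aligned
\Var F&:=|F(s_n)|+\sum_{i<n}|F(s_{i+1})-F(s_i)|,\\
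\omega_\lambda(F)&:=\min\{\Var G:\ |F-G|\leq\lambda\}.\endaligned\]
This way of measuring jumps comes from the interpolation arguments of \cite{PX} and \cite{MSZ1}.

\begin{lemma}\label{omega}
\begin{enumerate}
\item[(a)] $\lambda N_{3\lambda}(F)\leq\omega_\lambda(F)$.
\item[(b)] $\omega_\lambda(F)$ decreases in $\lambda$, and is jointly convex and homogeneous in $(\lambda,F)$. In particular $\omega_{\sum\lambda_i}(\sum F_i)\leq\sum\omega_{\lambda_i}(F_i)$.
\item[(c)] If the domain is partitioned into intervals $I$, then
\[\max_I\omega_\lambda(F|_I)\leq\omega_\lambda(F)\leq2\sum_I\omega_\lambda(F|_I).\]
\item[(d)] $\lambda\omega_\lambda(F)\leq\sup|F|\cdot\Var F$, and $\lambda\omega_\lambda(F)\lesssim \V^2(F)^2+|F(s_n)|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
A $3\lambda$-jump of $F$ is a $\lambda$-jump of any competitor $G$, which gives (a). Adding, restricting and concatenating competitors gives (b) and (c). For the first bound in (d), take $G=0$ if $\sup|F|\leq\lambda$, and $G=F$ otherwise. For the second, start from the value $0$ and move from right to left, resetting $G$ to the current value of $F$ whenever the two differ by more than $\lambda$. Each reset has size greater than $\lambda$, so $\lambda\Var G$ is at most the sum of the squares of the resets.
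\end{proof}

For a family $F=(F_s)_{s\in S}$ of functions on $\R^d$ we define
\[ \jn{F}^2:=\sup_{\lambda>0}\ \lambda\int\omega_\lambda(F(x))\,dx.\]
Choosing $\lambda_i$ proportional to $\jn{F_i}$ in (b) shows that $\jn{\sum F_i}\leq\sum\jn{F_i}$. By (c), we also have $\jn{F}^2\leq2\sum_I\jn{F|_I}^2$.

\subsection{A martingale representation}
By a \emph{path of forms} we mean an increasing Lipschitz family $(P_t)_{a\leq t\leq b}$ of positive semidefinite matrices. Throughout, the finite set of times lies in $[a,b]$. The next construction combines Rota's dilation \cite{R} with the projection of stochastic integrals in the manner of Gundy and Varopoulos \cite{GV}; see \cite{BM} for its space-time form.

Let $W_t$ be a continuous centered Gaussian process with independent increments and covariance $2P_t$. On the product of $(\R^d,dx)$ with the underlying probability space, put
\[ X_t:=x+W_t,\qquad \F_t:=\sigma(X_u:u\geq t).\]
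Lebesgue measure is translation-invariant, so we may use $X_b$ in place of $x$ as the Lebesgue variable. As $t$ \emph{decreases}, $X_t$ is then a martingale with covariance $2P_t'\,dt$, and $W_t$ is independent of $\F_t$. By It\^o's formula, a Schwartz function $h$ satisfies
\begin{equation}\label{ito}
\E[h(x)|\F_t]=e^{-P_t(D)}h(X_t)=e^{-P_b(D)}h(X_b)+\int_t^b\langle\nabla e^{-P_u(D)}h(X_u),dX_u\rangle.
\end{equation}
Here and below, stochastic integrals run in the direction of decreasing time.

Given vector fields $G_u$ with $\int_a^b\|(P_u')^{1/2}G_u\|_2^2\,du<\infty$, form the martingale $Y_t:=\int_t^b\langle G_u(X_u),dX_u\rangle$. Pairing it with \eqref{ito} and using the It\^o isometry gives
\begin{equation}\label{rep}
\E[Y_t|x]=-2\int_t^b\dv\big(P_u'\,e^{-P_u(D)}G_u\big)(x)\,du.
\end{equation}

\begin{definition}
A family of multipliers $(m_t)_{a\leq t\leq b}$, Lipschitz in $t$ for each $\xi$, is \emph{$(P,R)$-adapted} if $m_b=0$ and
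\[ |\partial_tm_t(\xi)|\leq P_t'(\xi)\,1_{\{P_t(\xi)\leq R\}}.\]
We write $v(\xi):=\int_a^b|\partial_tm_t(\xi)|\,dt$, so that $\sup_t|m_t|\leq v\leq R$.
\end{definition}

\begin{lemma}\label{crude}
If $(m_t)$ is $(P,R)$-adapted, then $\jn{m_t(D)f}^2\lesssim R\int v|\hat f|^2$.
\end{lemma}
\begin{proof}
Dividing $m$ and $P$ by $R$, we may take $R=1$. By Fatou's lemma we may take $\hat f$ compactly supported. Let
\[ \hat G_u(\xi):=i\xi\,e^{P_u(\xi)}\frac{\partial_um_u(\xi)}{P_u'(\xi)}\hat f(\xi),\]
with $0/0=0$. Then \eqref{rep} reads $\E[Y_t|x]=-2m_t(D)f(x)$, while $\|Y_a\|_2^2\lesssim\int v|\hat f|^2$.

For the martingale $Y$, the resets in the proof of Lemma \ref{omega}(d) occur at stopping times, and so are orthogonal. Hence $\lambda\|\omega_\lambda(Y)\|_1\leq\|Y_a\|_2^2$. Since $\omega_\lambda$ is convex, Jensen's inequality finishes the proof.
\end{proof}

For multipliers which oscillate but stay bounded, the factor $R$ can be almost entirely removed. This is the main estimate of the paper.

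\begin{proposition}\label{fine}
If $(m_t)$ is $(P,R)$-adapted, $R\geq2$ and $|m_t|\leq1$, then
\[ \jn{m_t(D)f}^2\lesssim(\log R)^2\int v|\hat f|^2.\]
\end{proposition}
\begin{proof}
We induct on the rank of $P_b$. In rank zero, $m_t=0$.

We may assume that $\hat f$ has compact support and that $m_t$ vanishes off it. Replacing $P_t$ by $P_t+\varepsilon P_b$ for a small $\varepsilon$, and $R$ by $R+1$, we may then assume that all the $P_t$ have the same kernel.

Let $\beta(q):=\min\{(q-1)_+,1\}$. The multipliers $\frac12m_t(1-\beta(P_t))$ are $(P,2)$-adapted, with total variation at most $v$, so Lemma \ref{crude} applies to them. The multipliers $\frac12m_t\beta(P_t)$ satisfy our hypotheses, again with total variation at most $v$. We may therefore assume that
\begin{equation}\label{supp}
m_t(\xi)=0\quad\text{unless}\quad 1\leq P_t(\xi)\leq R.
\end{equation}

Put $t_0=a$. Let $t_{i+1}$ be the first time at which $P_t\geq2P_{t_i}$ as forms, or $b$ if there is no such time. This cuts $[a,b]$ into finitely many \emph{blocks}. By compactness, each block has a stalled direction $\xi_i$:
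\[ 0<P_{t_i}(\xi_i)\leq P_{t_{i+1}}(\xi_i)\leq2P_{t_i}(\xi_i).\]
Choose a power of two $L\in[R,2R]$. Cut the $i$th block into $L$ \emph{pieces}, on each of which $P_t(\xi_i)$ increases by at most $P_{t_i}(\xi_i)/L$. With $\tau(t)$ the right endpoint of the piece containing $t$, we treat $m_{\tau(t)}$ and $m_t-m_{\tau(t)}$ separately.

Let $F_0,\dots,F_L$ be the values of $m_t(D)f$ at the division points of the $i$th block. Splitting intervals into dyadic ones gives the Rademacher--Menshov inequality
\[ \V^2(F)\leq\sqrt2\sum_{l=0}^{\log_2L}\Big(\sum_k|F_{(k+1)2^l}-F_{k2^l}|^2\Big)^{1/2}.\]
Let $v_i$ be the variation of $m_t$ on this block. Increments of $m_t$ are at most $2$, so Plancherel's theorem yields $\|\V^2(F)\|_2^2\lesssim(\log R)^2\int v_i|\hat f|^2$. Moreover $|m_t|^2\leq v$, and by \eqref{supp} at most $O(\log R)$ of the numbers $m_{t_i}(\xi)$ are non-zero. Summing over the blocks with Lemma \ref{omega}(c),(d), we obtain the required bound for $m_{\tau(t)}$.

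Now fix a piece $[a',b']$ of the $i$th block, and put $\tilde P_t:=P_t-P_{a'}$. Let $\pi$ be the projection along $\xi_i$ onto its $P_{t_i}$-orthogonal complement. Consider the paths of forms
\[ P_t^1(\xi):=\tilde P_t(\pi\xi),\qquad P_t^2(\xi):=\tilde P_t(\xi-\pi\xi).\]
The rank of $P^1_{b'}$ is less than that of $P_b$, and $P_t'\leq4\max\{(P_t^1)',(P_t^2)'\}$ at every $\xi$. Only frequencies with $P_{t_i}(\xi)\leq R$ matter. For these, $\xi-\pi\xi$ is a multiple of $\xi_i$ with $P_{t_i}(\xi-\pi\xi)\leq R$, so
\[ P_t^2(\xi)\leq R/L\leq1,\qquad P_t^1(\xi)\leq2P_t(\xi)+2.\]

Write $m_t-m_{b'}=m_t^1+m_t^2$, where both terms vanish at $t=b'$, and $\partial_tm_t^2$ is the restriction of $\partial_tm_t$ to the set $\{(P_t^2)'\geq(P_t^1)'\}$. Then $m^2/4$ is $(P^2,1)$-adapted, and Lemma \ref{crude} applies to it. In particular $|m_t^2|\leq4$, and hence $|m_t^1|\leq6$. Since $m^1/6$ is $(P^1,3R)$-adapted, the inductive hypothesis applies to it. The variations of $m^1$ and $m^2$ add up to that of $m$ on the piece. Summing over the pieces with Lemma \ref{omega}(c) completes the induction.
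\end{proof}

\subsection{Decomposing the kernel}
Fix a radial Schwartz function $\varphi$ with $\hat\varphi=1$ on $B$ and $\hat\varphi=0$ off $2B$. Let $\chi^{\leq j}$ have Fourier transform $\hat\varphi(2^{-j}\xi)\hat\chi(\xi)$, and put
\[ k^0:=\chi^{\leq0},\qquad k^j:=\chi^{\leq j}-\chi^{\leq j-1},\qquad r^m:=\chi-\chi^{\leq m}.\]
Thus $\chi=\sum_{j\leq m}k^j+r^m$. Because $\chi$ is locally constant off the unit sphere,
\begin{equation}\label{shell}
|r^m(x)|+2^{-m}|\nabla\chi^{\leq m}(x)|\lesssim\big(1+2^m\big||x|-1\big|\big)^{-N}.
\end{equation}

\begin{cor}\label{L2}
We have
\[ \jn{k_s^j*f}\lesssim(1+j)2^{-jd/2}\|f\|_2.\]
For any radial kernel $k$,
\[\jn{k_s*f}\lesssim\|k\|_*\|f\|_2,\qquad\text{where }\ \|k\|_*:=\sup_{\rho>0}(1+\rho)\big(|\hat k(\rho)|+|\hat k'(\rho)|\big).\]
In particular $\jn{\chi_s*f}\lesssim\|f\|_2$.
\end{cor}
\begin{proof}
The multiplier is $m_s=e^{-i\langle c_s,\xi\rangle}\hat k(|\xi|_s)$. We may take $\hat f$ compactly supported away from the origin, and then $m_b=0$ on this support for large $b$.

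Suppose that $|\hat k|+|\hat k'|\leq1$ and that $\hat k$ is supported in $[2^{j-1},2^{j+1}]$, $j\geq1$. By \eqref{speed}, $|\partial_sm_s|\lesssim2^{-j}Q_s'(\xi)$. Proposition \ref{fine}, with $P=2^{-j}Q$ and $R=2^{j+2}$, gives
\[ \jn{k_s*f}\lesssim j2^{j/2}\|f\|_2.\]

Suppose instead that $\hat k$ is supported in $[0,2]$. Lemma \ref{crude} handles the multiplier $\hat k(0)\hat\varphi(|\xi|_s)$. What remains of $m_s$ is $O(|\xi|_s)$, with derivative $O(\partial_s|\xi|_s)$. Its smooth restriction to $|\xi|_s\approx2^{-l}$ is $O(2^{-l})$ times a $(4^lQ,O(1))$-adapted family. Lemma \ref{crude} and a sum over $l$ give $\jn{k_s*f}\lesssim\|f\|_2$.

Both claims follow by dyadic decomposition, since $|\hat\chi|+|\hat\chi'|\lesssim(1+\rho)^{-(d+1)/2}$.
\end{proof}

The remainders $r^m$ will be controlled over unit intervals of time.

\begin{lemma}\label{bv}
On any finite subset of $[n,n+1]$, and uniformly in $m$, the function $s\mapsto r_s^m(x)$ satisfies $\Var r_s^m(x)\lesssim w_n(x)$.
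\end{lemma}
\begin{proof}
The factor $2^{-s}$ is harmless, and $1_{E_s}$ is increasing and supported in $4B_n$. So it suffices to consider $\kappa(\rho_s)$, where $\kappa$ is the profile of $\chi^{\leq m}$ and
\[ \rho_s:=\|x-c_s\|_s=\max_{\xi\neq0}\frac{\langle x-c_s,\xi\rangle}{|\xi|_s}.\]
Here $1+\rho_s\approx1+\|x\|_n$. Differentiating at a maximizing $\xi$ and using \eqref{speed}, we get $\rho_s'\leq(1-\rho_s)_+$ almost everywhere.

The variation of $\kappa(\rho_s)$ is at most that of $H(\rho_s)$, where $H(\rho):=\int_\rho^\infty|\kappa'|$. By \eqref{shell},
\[ H(\rho)\lesssim(1+\rho)^{-d-1},\qquad -\partial_sH(\rho_s)\leq|\kappa'(\rho_s)|(1-\rho_s)_+\lesssim1_{\{\rho_s\leq1\}}.\]
The total variation of a non-negative function is at most its supremum plus twice its total decrease, and the lemma follows.
\end{proof}

Finally, let $\varphi^{n,j}$ have Fourier transform $\hat\varphi(2^{-j-1}|\xi|_{n+j/2})$. As $|\xi|_s$ increases with $s$,
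\begin{equation}\label{repro}
k_s^j=k_s^j*\varphi^{n,j}\qquad\text{for all }s\geq n+j/2.
\end{equation}
By \eqref{path} we have $2^j\|x\|_{n+j/2}\geq2^{j/2}\|x\|_n$, and so
\begin{equation}\label{phi}
|\varphi^{n,j}(x)|\lesssim\frac{2^{j(d-1/2)}\,2^{-n}}{(1+2^{j/2}\|x\|_n)^N},\qquad\int|\varphi^{n,j}(x)|(1+\|x\|_n)^N\,dx\lesssim1.
\end{equation}
The loss $2^{j(d-1/2)}$ here is smaller than the gain $(1+j)^22^{-jd}$ in the square of the first bound of Corollary \ref{L2}. The next two sections both rest on this margin.

\section{High-$L^p(\R^d)$ Estimates}
\begin{proposition}\label{high}
For $2<p<\infty$ we have $\|(\lambda\omega_\lambda(\chi_s*f))^{1/2}\|_p\lesssim\|f\|_p$.
\end{proposition}

As with the shifted square functions of \cite{K}, we first enlarge the operator by a supremum over translations at the relevant scale. For $n\in\Z$ and $a>0$ put
\[ \aligned
h_nf(y)&:=\lambda\omega_\lambda\big((\chi_s*f(y))_{s\in S,\ s\geq n}\big),\\
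G_af(x)&:=\sup\{h_nf(y):\ n\in\Z,\ \|y-x\|_n<a\}.\endaligned\]

\begin{lemma}\label{shift}
For $\alpha>0$ we have $|\{G_1f>\alpha\}|\lesssim\alpha^{-1}\|f\|_2^2$.
\end{lemma}

Granting the lemma, the proposition follows from a good-$\lambda$ argument of Burkholder--Gundy type \cite{BG}.

\begin{proof}[Proof of Proposition \ref{high}]
Let $f$ be bounded with compact support. The same is then true of $G_af$, and $\Omega:=\{G_5f>\alpha\}$ is open and bounded. On $\Omega$ we have $\M1_{\{G_1f>\alpha\}}\gtrsim1$, so $|\Omega|\lesssim|\{G_1f>\alpha\}|$.

For $x\in\Omega$, let $n(x)$ be the least integer $n$ with $x+B_n\not\subset\Omega$. Apply the Vitali lemma to the sets $x+B_{n(x)-1}$. We obtain points $x_i$, integers $n_i$, and points $z_i\in(x_i+B_{n_i})\setminus\Omega$ such that
\[ \Omega\subset\bigcup_i(x_i+3B_{n_i}),\qquad\sum_i|B_{n_i}|\leq2|\Omega|.\]

Let $x\in x_i+3B_{n_i}$ and $\|y-x\|_n<1$, and set $n'=\max\{n,n_i\}$. Then $\|y-z_i\|_{n'}<5$, so $h_{n'}f(y)\leq\alpha$. For $n\leq s<n_i$, the average $\chi_s*f(y)$ depends only on $f_i:=f1_{x_i+6B_{n_i}}$. Lemma \ref{omega}(c) therefore gives
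\[ G_1f\leq2\alpha+2G_1f_i\quad\text{on }x_i+3B_{n_i}.\]
If this set contains a point where $\M(|f|^2)\leq\gamma\alpha$, then $\|f_i\|_2^2\lesssim\gamma\alpha|B_{n_i}|$. Applying Lemma \ref{shift} to these $f_i$ and summing,
\[ |\{G_1f>4\alpha,\ \M(|f|^2)\leq\gamma\alpha\}|\lesssim\gamma|\{G_1f>\alpha\}|.\]
For small $\gamma$, integration in $\alpha$ yields $\|G_1f\|_{p/2}\lesssim\|\M(|f|^2)\|_{p/2}\lesssim\|f\|_p^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shift}]
Let $\|y-x\|_n<1$. For $s\geq n$ we have
\[ \chi_s=\sum_{j\geq0}1_{\{s\geq n+j\}}k_s^j+\sum_{m\geq0}1_{\{\lfloor s\rfloor=n+m\}}r_s^m.\]
We estimate $\lambda\omega_{\lambda/2}$ of each sum, convolved with $f$, at the point $y$.

For the first sum, put $\lambda_j:=c\lambda(1+j)^{-2}$ with $c$ small, and
\[ H:=\lambda\sum_j2^{j(d-1/2)}\omega_{\lambda_j}(k_s^j*f).\]
By \eqref{repro}, Lemma \ref{omega}(b),(c) and \eqref{phi}, the contribution is at most
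\[ 2\lambda\sum_j|\varphi^{n,j}|*\omega_{\lambda_j}(k_s^j*f)(y)\lesssim w_n*H(x)\leq\M H(x).\]
Corollary \ref{L2} gives $\|H\|_1\lesssim\sum_j(1+j)^42^{-j/2}\|f\|_2^2\lesssim\|f\|_2^2$.

For the second sum, let $s$ range over $S\cap[n+m,n+m+1)$. By Lemma \ref{bv}, the bound $\|r^m\|_1\lesssim2^{-m}$, and Cauchy--Schwarz,
\[ \Var(r_s^m*f(y))\lesssim\M(|f|^2)(x)^{1/2},\qquad|r_s^m*f(y)|\lesssim2^{-m/2}\M(|f|^2)(x)^{1/2}.\]
By Lemma \ref{omega}(c),(d), the contribution is $O(\M(|f|^2)(x))$. Thus $G_1f\lesssim\M(H+|f|^2)$, and $\M$ is of weak-type $(1,1)$.
\end{proof}

\section{The Weak-Type Estimate}
\begin{proposition}\label{weak}
For $f\in L^1(\R^d)$ and $\alpha>0$ there is a set $\Omega$ with $|\Omega|\lesssim\alpha^{-1}\|f\|_1$ such that, for all $\lambda>0$,
\[ \lambda\int_{\Omega^c}\omega_\lambda(\chi_s*f)\lesssim\alpha\|f\|_1.\]
\end{proposition}

By Chebyshev's inequality, the operators $f\mapsto(\lambda\omega_\lambda(\chi_s*f))^{1/2}$ are then of weak-type $(1,1)$ uniformly in $\lambda$. They are bounded on $L^2$ by Corollary \ref{L2}. Since $\omega_\lambda(F+F')\leq\omega_{\lambda/2}(F)+\omega_{\lambda/2}(F')$, Marcinkiewicz's argument covers $1<p<2$. With Proposition \ref{high} and Lemma \ref{omega}(a), this proves Theorem \ref{main}.

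\subsection{The decomposition}
We remove pieces from $f$ in stages, indexed by decreasing integers $n$ and beginning where $\alpha|B_n|\geq\|f\|_1$. At stage $n$, as long as the remaining function has $L^1$-mass greater than $\alpha|B_n|$ on some translate of $B_n$, we remove its restriction to that translate. Each stage is finite. We obtain
\[ f=g+b,\qquad b=\sum_\nu b_\nu,\]
where the $b_\nu$ are restrictions of $f$ to disjoint sets, and $b_\nu$ vanishes off $x_\nu+B_{n_\nu}$.

By Lebesgue differentiation, $|g|\leq\alpha$. At the start of stage $n$, no translate of $B_{n+1}$ carries more mass than $\alpha|B_{n+1}|=2\alpha|B_n|$. Hence
\begin{equation}\label{cz}
\alpha|B_{n_\nu}|<\|b_\nu\|_1\leq2\alpha|B_{n_\nu}|,\qquad w_n*\sum_{n_\nu\leq n}|b_\nu|\lesssim\alpha\quad\text{for all }n\in\Z.
\end{equation}

We need no cancellation in the $b_\nu$. Following C.~Fefferman \cite{F} and Christ \cite{Ch}, we smooth them and estimate in $L^2$.

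\begin{lemma}\label{energy}
For each $j\geq0$ and any set of indices $\nu$,
\[ \Big\|\sum_\nu|\varphi^{n_\nu,j}|*|b_\nu|\Big\|_2^2\lesssim2^{j(d-1/2)}\alpha\sum_\nu\|b_\nu\|_1.\]
\end{lemma}
\begin{proof}
By \eqref{phi}, the $\nu$th term is $\lesssim2^{j(d-1/2)}\|b_\nu\|_1w_{n_\nu}(\cdot-x_\nu)$, and $w_n*|\varphi^{n',j}|\lesssim w_n$ for $n'\leq n$. So by \eqref{cz}, the inner product of the $\nu$th term with the sum of the terms having $n_{\nu'}\leq n_\nu$ is $\lesssim2^{j(d-1/2)}\alpha\|b_\nu\|_1$. Now sum over $\nu$.
\end{proof}

Write $b_{(n)}:=\sum_{n_\nu=n}b_\nu$. The next lemma exploits the curvature of the boundary.

\begin{lemma}\label{thin}
For $m\geq0$ and $n\in\Z$,
\[ \Big\|\sup_{s\in S\cap[n,n+1]}|r_s^m*b_{(n-m)}|\Big\|_2^2\lesssim2^{-m/2}\alpha\|b_{(n-m)}\|_1.\]
\end{lemma}
\begin{proof}
Choose a radial $\Phi\gtrsim(1+|x|)^{-d-2}$ whose Fourier transform is $C^1$ and supported in $B$. One may convolve $(1+|x|)^{-d-2}$ with the square of a real radial Schwartz function of small spectrum. Let $\sigma$ be surface measure on the unit sphere, and $h:=2^{-m}\sigma*2^{md}\Phi(2^m\cdot)$. By \eqref{shell}, $|r^m|\lesssim h$. Also
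\[ |\hat h(\rho)|+|\hat h'(\rho)|\lesssim2^{-m}(1+\rho)^{-(d-1)/2}1_{\{\rho\leq2^m\}}.\]

It suffices to bound $h_s*\beta$, where $\beta:=|b_{(n-m)}|$. Let $\hat\beta_l$ be the restriction of $\hat\beta$ to $\{2^l\leq1+|\xi|_n<2^{l+1}\}$; only $0\leq l\leq m$ contribute. On this set the Fourier transform of $\varphi^{n-m,l}$ equals $1$, so Lemma \ref{energy} gives
\[ \|\beta_l\|_2^2\lesssim2^{l(d-1/2)}\alpha\|\beta\|_1.\]
By \eqref{speed}, differentiating $h_s*\beta_l$ in $s$ costs a factor $O(2^l)$ in the bound for the multiplier. On a unit interval, $\sup|F|^2\leq\int|F|^2+2\int|FF'|$. Plancherel's theorem therefore yields
\[ \Big\|\sup_s|h_s*\beta_l|\Big\|_2\lesssim2^{-m}2^{-l(d-2)/2}\|\beta_l\|_2\lesssim2^{-m+3l/4}(\alpha\|\beta\|_1)^{1/2}.\]
Summing over $l\leq m$ proves the lemma.
\end{proof}

\subsection{The main argument}
\begin{proof}[Proof of Proposition \ref{weak}]
Since $\|g\|_2^2\leq\alpha\|f\|_1$, Corollary \ref{L2} takes care of $g$. Put
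\[ u_\nu(x):=(1+\|x-x_\nu\|_{n_\nu})^{-d-1},\qquad\Omega:=\Big\{\sum_\nu u_\nu\geq17^{-d-1}\Big\}.\]
Then $|\Omega|\lesssim\sum_\nu|B_{n_\nu}|\leq\alpha^{-1}\|f\|_1$, and $\Omega$ contains every $x_\nu+16B_{n_\nu}$. For a set $A$, let $\jn{\cdot}_A$ denote our seminorm with the integral restricted to $A$. We must show that $\jn{\chi_s*b}_{\Omega^c}^2\lesssim\alpha\|f\|_1$.

Set $b_\nu^j:=\varphi^{n_\nu,j}*b_\nu$, and define $b^j$ and $b_{(n)}^j$ as the corresponding sums. Off $\Omega$, the average $\chi_s*b_\nu$ vanishes when $s<n_\nu$. So by \eqref{repro}, on $\Omega^c$ we have
\[ \chi_s*b=\sum_{m\geq0}\Big(r_s^m*b_{(\lfloor s\rfloor-m)}+\sum_{j\leq m}k_s^j*b^j_{(\lfloor s\rfloor-m)}\Big).\]
Completing the sum in $m$ for each $j$, we rewrite this as
\[ \sum_{m\geq0}I_m+\sum_{j\geq0}II_j-\sum_{0\leq m<j}III_{j,m}-\sum_{j\geq0}IV_j,\]
where
\[ \aligned
I_m&:=r_s^m*b_{(\lfloor s\rfloor-m)},&II_j&:=k_s^j*b^j,\\
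III_{j,m}&:=k_s^j*b^j_{(\lfloor s\rfloor-m)},\qquad&IV_j&:=\sum_\nu1_{\{s<n_\nu\}}k_s^j*b_\nu^j.\endaligned\]
All these series converge absolutely in $L^1$, because $\|k^j\|_1\lesssim2^{-j}$.

On $S\cap[n,n+1)$, Lemma \ref{bv} gives $\Var I_m\lesssim w_n*|b_{(n-m)}|$. By \eqref{cz}, the square of the $L^2$ norm of this function is $\lesssim\alpha\|b_{(n-m)}\|_1$. Lemma \ref{omega}(c),(d), Cauchy--Schwarz and Lemma \ref{thin} now yield
\[ \jn{I_m}^2\lesssim2^{-m/4}\alpha\|f\|_1.\]
Next, Corollary \ref{L2} and Lemma \ref{energy} give
\[ \jn{II_j}^2+\jn{III_{j,m}}^2\lesssim(1+j)^22^{-j/2}\alpha\|f\|_1.\]
For $III_{j,m}$ we have used them on each unit interval and summed by Lemma \ref{omega}(c).

It remains to treat the tails $IV_j$. Let $F_\nu$ be the $\nu$th summand. For $l\geq4$ let $A_{\nu,l}:=\{2^l\leq\|x-x_\nu\|_{n_\nu}<2^{l+1}\}$. With a smooth radial cutoff, split $k^j=k'+k''$, where $k'$ is supported in $|x|\leq2^{l-2}$ and $k''$ in $|x|\geq2^{l-3}$. Split $b_\nu^j=b'+b''$, where $b'$ is the restriction to $x_\nu+2^{l-1}B_{n_\nu}$. By \eqref{shell}, \eqref{phi} and \eqref{cz}, there is a $C=C(d)$ such that, for every $N$,
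\[ \aligned
\|k'\|_*&\lesssim2^{Cj},&\|b_\nu^j\|_2&\lesssim2^{Cj}\alpha|B_{n_\nu}|^{1/2},\\
\|k''\|_*&\lesssim2^{-N(j+l)},\qquad&\|b''\|_2&\lesssim2^{-N(j+l)}\alpha|B_{n_\nu}|^{1/2}.\endaligned\]
For $s<n_\nu$ the function $k_s'*b'$ vanishes on $A_{\nu,l}$, so there $F_\nu=k_s'*b''+k_s''*b_\nu^j$. Corollary \ref{L2} gives, for every $N$,
\[ \jn{F_\nu}_{A_{\nu,l}}^2\lesssim2^{-N(j+l)}\alpha^2|B_{n_\nu}|.\]
Off $\Omega$ we have $\sum u_\nu\leq1$, whence $\omega_\lambda(IV_j)\leq\sum_\nu\omega_{\lambda u_\nu}(F_\nu)$. On $A_{\nu,l}$ we have $u_\nu\gtrsim2^{-l(d+1)}$. Thus
\[ \jn{IV_j}_{\Omega^c}^2\lesssim\sum_\nu\sum_{l\geq4}2^{l(d+1)}2^{-N(j+l)}\alpha^2|B_{n_\nu}|\lesssim2^{-j}\alpha\|f\|_1.\]
The square roots of our four bounds are summable, which concludes the proof.
\end{proof}

\section{Dimension-Free Estimates}
In this section $c_s=0$, $1<p<\infty$, and implied constants are \emph{independent of $d$}. By density we take $f$ to be a Schwartz function.

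\subsection{Preliminaries}
Write $J_p(F):=\sup_\lambda\|\lambda N_\lambda(F)^{1/2}\|_p$. Mirek, Stein and Zorin-Kranich \cite{MSZ1} identify $J_p$, up to constants depending only on $p$, with a real interpolation seminorm between vector-valued Lebesgue spaces. Consequently
\[ J_p\Big(\sum F_i\Big)\lesssim_p\sum J_p(F_i),\qquad J_p(\E[F|\mathcal G])\lesssim_pJ_p(F)\]
for any conditional expectation. We also use L\'epingle's inequality in its jump form: $J_p(Y)\lesssim_p\sup_t\|Y_t\|_p$ for every martingale $Y$ \cite{L,PX,MSZ1}. Lastly, Stein's inequality \cite[Ch.~IV]{S1} says that $(G_u)\mapsto(\E[G_u|\F_u])$ is bounded on $L^p(L^2(du;\ell^2))$ for any monotone family of $\sigma$-algebras, with norm depending only on $p$.

Fix a path of forms $(Q_u)_{a\leq u\leq b}$. For a function $\phi$ on $[0,\infty)$, let $\rho_p(\phi)$ be the norm of
\[(G_u)\mapsto(\phi(Q_u(D))G_u)\qquad\text{on }\ L^p(\R^d;L^2([a,b];\CC^d)).\]
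Clearly $\rho_p$ is submultiplicative and $\rho_2(\phi)\leq\sup|\phi|$.

\begin{lemma}\label{Lp}
For $\beta\geq0$ we have $\rho_p(e^{-\beta q})\lesssim_p1$. If $\beta>0$ and $m(q)=\int_q^\infty\phi(r)e^{-\beta r}dr$, then
\[ J_p\big(m(Q_s(D))f\big)\lesssim_p\beta^{-1}\rho_p(\phi)\|f\|_p.\]
\end{lemma}
\begin{proof}
In the notation of \S2.3,
\[ e^{-2P_u(D)}G_u(x)=\E\big[\E[G_u(x)|\F_u]\,\big|\,x\big].\]
With $P=\beta Q/2$, Stein's inequality proves the first claim.

For the second, take $P=\beta Q/4$. The identity above, with Jensen's inequality and the Burkholder--Davis--Gundy inequality for \eqref{ito}, shows that
\[ \big\|(P_u')^{1/2}\nabla e^{-2P_u(D)}f\big\|_{L^p(L^2(du))}\lesssim_p\|f\|_p.\]
Let $Y$ be the martingale formed from $G_u:=e^{-P_u(D)}\phi(Q_u(D))\nabla e^{-2P_u(D)}f$. When $G_u$ is evaluated at $X_u$, its first factor is the conditional expectation on $\F_u$. The inequalities of Burkholder--Davis--Gundy and Stein therefore give $\|Y_a\|_p\lesssim_p\rho_p(\phi)\|f\|_p$. By \eqref{rep},
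\[ \E[Y_s|x]=\tfrac\beta2\big(m(Q_s(D))-m(Q_b(D))\big)f(x).\]
The term at $b$ does not affect jumps, so L\'epingle's inequality completes the proof.
\end{proof}

Let $\theta$ be uniform on the unit sphere of $\R^L$, and put $\psi_L(q):=\E\cos(\sqrt q\,\theta_1)$. The power series of the Bessel function shows that $\psi_L'=-\psi_{L+2}/(2L)$ and that $\hat\chi(\xi)=\psi_{d+2}(|\xi|^2)$. From now on,
\[ L:=d+4,\qquad\kappa(q):=\psi_L(2Lq).\]
After we divide $Q_s$ by $2L$, our averages become $m(Q_s(D))f$ with
\begin{equation}\label{ball}
m(q)=\frac L{d+2}\int_q^\infty\kappa(r)\,dr.
\end{equation}

The first assertion below is a form of the pointwise comparison of ball and heat averages used in \cite{SS}. The second allows us to remove its loss.

\begin{lemma}\label{approx}
We have $\rho_p(\kappa)\lesssim_p\sqrt L$. Moreover, for each $N$ and all $L\geq L(N)$, there are $\beta_0,\dots,\beta_{N-1}\in[1,2]$ and coefficients $|\gamma_i|\lesssim_N1$ such that
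\[\delta(q):=\kappa(q)-\sum_i\gamma_ie^{-\beta_iq}\quad\text{satisfies}\quad|\delta(q)|\lesssim_NL^{-N/4}(1+q)^{-N/2}.\]
\end{lemma}
\begin{proof}
Let $L\Gamma$ have the chi-square law with $L$ degrees of freedom. Writing a Gaussian vector of $\R^L$ in polar coordinates gives
\begin{equation}\label{mix}
e^{-q}=\E\,\kappa(\Gamma q).
\end{equation}
On $\R^d$, the multiplier $\kappa(|\xi|^2)$ corresponds to the probability density proportional to $(1-|x|^2/2L)_+$. When $1\leq\Gamma\leq1+1/L$, the density corresponding to $\kappa(\Gamma|\xi|^2)$ is at least $e^{-1/2}$ times this one. That event has probability $\gtrsim L^{-1/2}$. Hence $|\kappa(Q_u(D))G|\lesssim\sqrt L\,e^{-Q_u(D)}|G|$, and the first claim follows from Lemma \ref{Lp}.

We next show that, for large $L$,
\begin{equation}\label{decay}
|\kappa^{(k)}(q)|\lesssim_N(1+q)^{-N},\qquad0\leq k\leq N.
\end{equation}
We have $|\kappa^{(k)}(q)|\leq|\psi_{L'}(2Lq)|\leq1$, where $L'=L+2k$. Let $\varrho$ be the length of the first $n=4N+1$ coordinates of a uniform unit vector in $\R^{L'}$. Conditioning on $\varrho$,
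\[ |\psi_{L'}(2Lq)|\leq\E|\psi_n(2Lq\varrho^2)|\lesssim_Nq^{-N}\,\E(L'\varrho^2)^{-N}.\]
Multiplying $\varrho^2$ by an independent chi-square variable with $L'$ degrees of freedom gives a chi-square variable $Z$ with $n$ degrees of freedom. By Jensen's inequality the last expectation is at most $\E Z^{-N}<\infty$. This proves \eqref{decay}.

Put $\beta_i:=1+i/\sqrt L$, and choose the $\gamma_i$ to solve
\[ \sum_{i<N}\gamma_i\,\E\big(\sqrt L(\beta_i\Gamma-1)\big)^k=1_{\{k=0\}},\qquad0\leq k<N.\]
As $L\to\infty$ the matrix entries tend to $\E(i+\sqrt2\,\zeta)^k$, with $\zeta$ standard normal. This is a monic polynomial of degree $k$ in $i$, so the limiting matrix has a non-zero Vandermonde determinant. For large $L$, therefore, a solution exists and is $O_N(1)$.

By \eqref{decay}, the Taylor expansion of $t\mapsto\kappa(tq)$ about $t=1$, to order $N-1$, has remainder $O_N(|t-1|^N\max\{1,t^{-N}\})$ uniformly in $q$. Substitute $t=\beta_i\Gamma$, multiply by $\gamma_i$, sum, and take expectations. By \eqref{mix} we get $|\delta|\lesssim_NL^{-N/2}$. By \eqref{decay} we also have $|\delta|\lesssim_N(1+q)^{-N}$. The geometric mean of these two bounds is the one claimed.
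\end{proof}

\subsection{The main argument}
\begin{proof}[Proof of Theorem \ref{free}]
Choose $p_0\in(1,\infty)$ and $\vartheta\in(0,1]$ with $1/p=\vartheta/2+(1-\vartheta)/p_0$, and an integer $N\geq4/\vartheta$. Theorem \ref{main} covers the finitely many dimensions with $L<L(N)$, so we may use Lemma \ref{approx}.

By Lemma \ref{Lp}, each exponential $e^{-\beta_iq}$ makes an acceptable contribution to \eqref{ball}. To decompose $\delta$, let $e_N(q):=1-(1-e^{-q})^N$ and write
\[ 1=e_N(q)+\sum_{j\geq1}\big(e_N(2^{-j}q)-e_N(2^{1-j}q)\big)=:\sum_{j\geq0}\eta_j(q)e^{-2^{-j}q}.\]
Each $\eta_j$ is a combination of $O_N(1)$ functions $e^{-\beta q}$, $\beta\geq0$, with coefficients $O_N(1)$. For $j\geq1$ we also have $|\eta_j(q)|\lesssim_N\min\{1,2^{-j}q\}^N$. The two lemmas therefore give
\[ \rho_{p_0}(\delta\eta_j)\lesssim_p\sqrt L,\qquad\rho_2(\delta\eta_j)\lesssim_pL^{-N/4}2^{-jN/2}.\]
By Riesz--Thorin interpolation and the choice of $N$, we get $\rho_p(\delta\eta_j)\lesssim_p2^{-2j}$. Lemma \ref{Lp}, with $\beta=2^{-j}$, bounds the contribution of $\delta$ by
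\[ C_p\sum_{j\geq0}2^j\rho_p(\delta\eta_j)\|f\|_p\lesssim_p\|f\|_p.\qedhere\]
\end{proof}

\section{Other Convex Bodies}
Let $d\geq2$, and let $Z$ be uniformly distributed in a convex body $K$. For a unit vector $\theta$, let $\tau_\theta$ be the law of $\langle Z,\theta\rangle$, rescaled by an increasing affine map so that its support is $[-1,1]$.

\begin{lemma}\label{marg}
If $\tau_\theta$ does not depend on $\theta$, then $K$ is an ellipsoid.
\end{lemma}
\begin{proof}
Translate so that $\E Z=0$. Since $\tau_{-\theta}$ is the reflection of $\tau_\theta$, the common law is symmetric. The mean of each $\langle Z,\theta\rangle$ is then the midpoint of its range, so this range is $[-h_K(\theta),h_K(\theta)]$, where $h_K$ is the support function. Comparing variances gives $h_K(\theta)^2=c\,\E\langle Z,\theta\rangle^2$ with $c$ independent of $\theta$. Thus $h_K^2$ is a quadratic form.
\end{proof}

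\begin{lemma}\label{stretch}
Let $\theta$ be a unit vector, and let $A$ be a compact subset of the open slab $\{|x_1|<w\}$. Some affine image of $K$ contains $A$, lies in the closed slab, and has as its $x_1$-marginal the dilate of $\tau_\theta$ by $w$. If $K=-K$, the image may be taken linear.
\end{lemma}
\begin{proof}
Start with any affine image having this marginal. Choose a segment in its interior whose $x_1$-range contains that of $A$, and write its line as $x'=\ell(x_1)$, where $x=(x_1,x')$. The maps
\[ (x_1,x')\mapsto\big(x_1,\ \ell(x_1)+R(x'-\ell(x_1))\big)\]
preserve the marginal, and for large $R$ the image contains $A$. In the symmetric case, start with a linear image and take the segment through the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Choose $\alpha\in\R^d$ with $1,\alpha_1,\dots,\alpha_d$ rationally independent, and let
\[T_yx:=x+(y,\langle\alpha,y\rangle)\qquad\text{on }\ \TT^{d+1}=\R^{d+1}/\Z^{d+1}.\]
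This action is ergodic. Its characters $e_\xi$ are indexed by the dense set $\Xi:=2\pi(\Z^d+\Z\alpha)$. For a convex body $K'$ they satisfy
\[ M_{K'}e_\xi=m_{K'}(\xi)e_\xi,\qquad m_{K'}(\xi):=\frac1{|K'|}\int_{K'}e^{-i\langle y,\xi\rangle}dy.\]
For fixed $\xi\neq0$, we have $m_{K'}(\xi)\to0$ as the inradius of $K'$ tends to infinity, because $K'$ becomes almost invariant under any fixed translation.

By Lemma \ref{marg} there are $\theta,\theta'$ and $t\neq0$ with $4\delta:=|\hat\tau_\theta(t)-\hat\tau_{\theta'}(t)|>0$. Put $a_j:=(\delta/4)^j$ and $\lambda_j:=\delta a_j$ for $j\geq1$.

We build the sequence in stages, stage $j$ producing finitely many bodies and a frequency $\xi_j\in\Xi\setminus\{0\}$. Given the earlier stages, take $w\geq j$ so large that the ball $(w/2)B$ contains all earlier bodies, and so that
\[ |m_{K'}(\xi_i)|\leq\lambda_j/2\qquad(i<j)\]
for every convex body $K'$ containing this ball.

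Let $w<w_0<\dots<w_{\Lambda(\lambda_j)}$ be very close to $w$. Apply Lemma \ref{stretch} repeatedly with these widths, using $\theta$ and $\theta'$ alternately. This gives affine images
\[ (w/2)B\subset K_{j,0}\subset K_{j,1}\subset\dots\subset K_{j,\Lambda(\lambda_j)}.\]
At $\xi=(t/w,0,\dots,0)$ their multipliers are alternately close to $\hat\tau_\theta(t)$ and $\hat\tau_{\theta'}(t)$, so consecutive ones differ by more than $3\delta$. By continuity the same holds at some non-zero $\xi_j\in\Xi$ nearby. This completes stage $j$.

Let $f:=\sum_ja_je_{\xi_j}$, and compare its averages over two consecutive bodies of stage $j$ at any point. The $j$th term changes by more than $3\lambda_j$. The earlier terms together change by at most $\lambda_j$, and the later ones by at most $2\sum_{i>j}a_i\leq\lambda_j$. Each of the $\Lambda(\lambda_j)$ steps of the stage is therefore a $\lambda_j$-jump.
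\end{proof}

\end{document}
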